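\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}

\title{Smoothability of Ideals in $K[x,y,z]$ with Given Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
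We determine which total Betti numbers force a zero-dimensional ideal of $K[x,y,z]$, with $K=\mathbb{C}$, to be a limit of ideals of distinct points. The ideals which have locally at most $r$ generators and type at most $t$ are all smoothable if and only if $(r-4)(t-1)\le 3$, that is, if and only if Weyman's graph is a Dynkin diagram. Sufficiency follows from a theorem of Guerrieri, Ni and Weyman, and we prove necessity. In particular there are nonsmoothable ideals with Betti numbers $(1,6,8,3)$, $(1,5,9,5)$ and $(1,8,9,2)$. The method also gives nonsmoothable Gorenstein ideals with nine generators in four variables, and it characterizes the smoothable ideals at which the Hilbert scheme is smooth, in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=\mathbb{C}$, let $S=K[x,y,z]$ and let $\mm=(x,y,z)$. The ideals of colength $n$ in $S$ are the points of the Hilbert scheme $\Hilb^n(\AF^3)$. Such an ideal is \emph{smoothable} if it lies in the closure of the locus of radical ideals, which is an irreducible component of dimension $3n$. Suppose that $I$ is $\mm$-primary, that $I_\mm$ has $r$ minimal generators, and that $I$ has type $t$, meaning that the socle of $S/I$ has dimension $t$. Then the Betti numbers of $S/I$ over $S_\mm$ are
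\[(1,\;r,\;r+t-1,\;t).\]

In two variables the Hilbert--Burch theorem describes all ideals of finite colength. They are all smoothable, and the Hilbert scheme is smooth and irreducible \cite{Fo}. Canonical Hilbert--Burch matrices were used by A.~Conca and G.~Valla \cite{CV} and by A.~Constantinescu \cite{Co} to parametrize Gr\"obner cells. The latter paper carries the parametrization over to saturated ideals of height two in $K[x,y,z]$, and obtains from it the irreducibility and the codimension of their Betti strata. For ideals of height three no such description is possible in general, since A.~Iarrobino \cite{Ia72,Ia84} showed that $\Hilb^n(\AF^3)$ is reducible for $n\ge 78$. On the other hand, ideals with $t=1$ or $r\le4$ have structure theorems \cite{BE}, and they are smoothable.

The goal of this paper is to locate the boundary between these two behaviors. Our main result (Theorem \ref{main}) says that the Betti numbers $(1,r,r+t-1,t)$ force smoothability exactly when
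\[(r-4)(t-1)\le 3.\]
In this range the ideals with locally at most $r$ generators and type at most $t$ form a smooth irreducible variety of dimension $3n$. Outside this range they form, for large $n$, a scheme of dimension at least $(3+\varepsilon)n$, whose number of components tends to infinity with $n$.

The inequality says that the graph $T_{2,r-2,t+1}$, attached to these Betti numbers by J.~Weyman \cite{We18}, is a Dynkin diagram. L.~Guerrieri, X.~Ni and J.~Weyman \cite{GNW1,GNW2} proved that in this case the ideal is \emph{licci}, that is, in the linkage class of a complete intersection. The positive half of our theorem follows from theirs by a standard argument. In the other direction, L.~W.~Christensen, O.~Veliche and J.~Weyman \cite{CVW} found an ideal which is not licci for every other pair $(r,t)$. This does not decide smoothability, which is a much weaker property. For instance $\mm^2$ is not licci, but it is determinantal and smoothable. The new part of the theorem is that smoothability fails as soon as the graph is not Dynkin, even for the extended Dynkin diagrams $\widetilde E_7$ and $\widetilde E_8$.

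Nonsmoothable ideals in three variables are classically found by exhibiting a large family with a known parametrization, such as the compressed algebras of \cite{Ia84}, the thin algebras of \cite{IE} or the $2$-step ideals of \cite{GGGL}. These families become large enough only when the Betti numbers are large. For example, Iarrobino's ideals of colength $78$ have Hilbert function $(1,3,6,10,15,21,17,5)$, hence at least $11$ generators. We do not parametrize our families. We substitute $x^d,y^d,z^d$ for the variables in a small homogeneous ideal, which preserves its Betti numbers, and we bound the number of equations of the Hilbert scheme at the resulting point. The usual count of tangent vectors minus obstructions in nonnegative degrees falls just short of $3n$ in the three critical cases. However, the equations have no linear terms. If one keeps only the tangent vectors of degree at least $s$, then only the obstructions of degree at least $2s$ matter, and the count exceeds $3n$. For the use of the gradings of tangent and obstruction spaces on Hilbert schemes of points, see J.~Jelisiejew \cite{Je}. Our examples have colength $6912$ or more, so they do not lower the bound $78$.

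Section 2 fixes the notation and states the results that we quote, and Section 3 contains the proof of the main theorem. In Section 4 the dimension count is turned into a criterion which involves only the Hilbert function. The three critical cases are worked out in Section 5.

In Section 6 we pass to more variables. We find nonsmoothable Gorenstein ideals with Betti numbers $(1,9,16,9,1)$. We also show that the excess dimension of the tangent space at any ideal becomes, asymptotically, excess dimension of the Hilbert scheme once squares of new variables are added to the ideal. In the last section we return to three variables and draw consequences for Betti strata and for structure theorems.

\section{Preliminaries}

Let $P=K[x_1,\ldots,x_N]$, let $I\subset P$ be an ideal of colength $n$ and let $A=P/I$. We also write $\mm$ for the ideal generated by the variables of $P$. The smoothable component of $\Hilb^n(\AF^N)$ has dimension $Nn$. We denote by $\dim_I\Hilb$ the dimension of the Hilbert scheme at $I$, and we call $\dim_I\Hilb-Nn$ the \emph{excess} of $I$. In the classical topology, the germ of the Hilbert scheme at $I$ is the product of its germs at the primary components of $I$. Hence $I$ is smoothable, or is a smooth point, if and only if all its primary components are.

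For $r\ge3$ and $t\ge1$ we define
\[\BB^n(r,t)=\{I\in\Hilb^n(\AF^3)\;:\;\text{at every point, $I$ has at most $r$ generators and type at most $t$}\}.\]
The two numbers are the fiber dimensions of the conormal sheaf and of the relative dualizing sheaf of the universal subscheme. This subscheme is finite over the Hilbert scheme, so $\BB^n(r,t)$ is open. It contains all the radical ideals.

If $I$ is homogeneous, we denote by $V(I)$ the set of $\mm$-primary ideals whose ideal of lowest degree forms is $I$. It is the local analogue of a Gr\"obner cell. Its elements are the ideals which tend to $I$ under the substitution $x_i\mapsto\lambda x_i$ as $\lambda\to0$. In particular, if $I\in\BB^n(r,t)$, then $V(I)\subset\BB^n(r,t)$.

Choose a surjection $F\to I$ from a finite free module. Let $\Syz$ be its kernel and let $\Kos\subset\Syz$ be the submodule generated by the Koszul relations. We set
\[T(I)=\Hom_P(I,A),\qquad O(I)=\coker\bigl(\Hom_P(F,A)\to\Hom_P(\Syz/\Kos,A)\bigr).\]
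Then $T(I)$ is the tangent space of the Hilbert scheme at $I$, and $O(I)$ is the second cotangent cohomology module of $A$. It is an obstruction space in the following sense \cite[\S\S3, 10]{Ha}. Let $\Lambda'\to\Lambda$ be a surjection of local Artinian $K$-algebras with residue field $K$, whose kernel $L$ is killed by the maximal ideal. A flat deformation of $I$ over $\Lambda$ has a canonical class in $O(I)\otimes_K L$. This class is compatible with maps of such extensions, and it vanishes if and only if the deformation lifts to $\Lambda'$. It is clear from the definitions that $O(I)\subset\Ext^1_P(I,A)$, that $T$ and $O$ commute with flat extensions of $P$, and that both are graded when $I$ is.

Two $\mm$-primary ideals $I,I'$ are \emph{linked} if $I'_\mm=\fc:I_\mm$ for an ideal $\fc\subset I_\mm$ generated by a regular sequence of length $N$ in $P_\mm$. This relation is symmetric \cite{PS}. We will use two results on ideals of height three.

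\begin{theorem}[\cite{GNW1,GNW2}, see also the introduction of \cite{GNW3}]\label{gnw}
An $\mm$-primary ideal of $S_\mm$ with $r$ minimal generators and type $t$ is licci if $(r-4)(t-1)\le3$.
\end{theorem}

The hypothesis is equivalent to the Dynkin condition $\frac12+\frac1{r-2}+\frac1{t+1}>1$ used in those papers. The second result is part of the classification of Tor algebras in codepth three.

\begin{theorem}[\cite{AKM,We89}]\label{akm}
Let $I$ be an $\mm$-primary ideal of $S$. There is a basis $e_1,\ldots,e_r$ of $\Tor_1^S(S/I,K)=I/\mm I$ such that $e_ie_j=0$ in $\Tor_2^S(S/I,K)$ for all $i,j\ge3$.
\end{theorem}

\section{Main theorem}

\begin{theorem}\label{main}
For integers $r\ge3$ and $t\ge1$ the following are equivalent:
\begin{itemize}
\item[(a)] $(r-4)(t-1)\le3$;
\item[(b)] $\BB^n(r,t)$ is smooth and irreducible for every $n$;
\item[(c)] for every $n$, all the ideals in $\BB^n(r,t)$ are smoothable;
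\item[(d)] $\dim\BB^n(r,t)=3n$ for every $n$.
\end{itemize}
If $(r-4)(t-1)\ge4$, there is a nonsmoothable $\mm$-primary ideal with Betti numbers exactly $(1,r,r+t-1,t)$.
\end{theorem}

The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) hold because the radical ideals form a nonempty open subset of $\BB^n(r,t)$. The minimal pairs for which (a) fails are
\[(r,t)=(6,3),\quad(5,5),\quad(8,2).\]
So the theorem reduces to three statements:
\begin{enumerate}
\item Condition (a) implies condition (b).
\item For each minimal pair there is a homogeneous $I\in\BB^n(r,t)$, for some $n$, with $\dim V(I)>3n$.
\item Each pair for which (a) fails is attained by a nonsmoothable $\mm$-primary ideal.
\end{enumerate}

\subsection{Proof of 1}
The comparison between the deformations of linked ideals goes back to \cite{PS,Bu}; see also \cite{JRS}. We include the version that we need.

\begin{lemma}\label{link}
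Let $I,I'\subset P$ be linked $\mm$-primary ideals. They have the same excess. If one of them is a smooth point of the Hilbert scheme, or is smoothable, then so is the other.
\end{lemma}

\begin{proof}
Let $n,n'$ be the colengths. Let $W$ be the open subscheme of the flag Hilbert scheme which parametrizes pairs $Z\subset Y$ of lengths $n$ and $n+n'$, with $Y$ a local complete intersection. Define $W'$ in the same way, with $n$ and $n'$ exchanged.

For a family of such pairs over a base $B$, the scheme $Y$ is Gorenstein over $B$. So the annihilator $\mathcal{H}om_{\mathcal{O}_Y}(\mathcal{O}_Z,\mathcal{O}_Y)$ of the ideal of $Z$ in $\mathcal{O}_Y$ is locally the $\mathcal{O}_B$-dual of $\mathcal{O}_Z$. It is a subbundle of $\mathcal{O}_Y$ and it commutes with base change. Thus passing to the residual scheme is an isomorphism $W\cong W'$.

The projection $W\to\Hilb^n(\AF^N)$ is smooth. Indeed, given an infinitesimal lifting of $Z$, we can lift the $N$ local equations of $Y$ to elements of its ideal, and these define a flat lifting of $Y$. The tangent space to the fiber is $\Hom(I_Y,I_Z/I_Y)$, which has dimension $Nn'$. Therefore
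\[\dim_I\Hilb+Nn'=\dim_{I'}\Hilb+Nn,\]
and $I$ is a smooth point if and only if $I'$ is.

Assume that $I$ is smoothable. A smooth map is open, so the point of $W$ given by the link is a limit of pairs in which $Z$ is reduced. We claim that in such a pair $Y$ can be deformed to a reduced scheme containing $Z$. The residual scheme is then reduced too, and so $I'$ is smoothable.

Let $f=(f_1,\ldots,f_N)$ be local equations of $Y$ at one of its points, which we take as the origin. If this point is not in $Z$, we replace $f$ by $f-c$, with $c$ a small general constant vector. If it is in $Z$, we replace $f$ by $f-Mx$, with $M$ a small general constant matrix. The locus of pairs $(x,M)$ with $x\ne0$ and $f(x)=Mx$ is smooth. By generic smoothness, the zeros of $f-Mx$ other than the origin are simple. The origin is simple as well, since the Jacobian matrix there is invertible for general $M$.
\end{proof}

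A complete intersection is smoothable, by the deformation $f-c$, and its tangent space has dimension $Nn$. So it is a smooth point. If (a) holds for $(r,t)$, it holds for all smaller pairs. By Theorem \ref{gnw} and Lemma \ref{link}, every primary component of an ideal in $\BB^n(r,t)$ is smoothable and is a smooth point. Hence $\BB^n(r,t)$ is a smooth open subset of the smoothable component. \qed

\subsection{Proof of 2}
We begin with the bound on which all our constructions rest.

\begin{lemma}\label{trunc}
Give the variables of $P$ integer degrees, let $I$ be a homogeneous ideal of finite colength, and let $s\ge1$. Then
\[\dim_I\Hilb\;\ge\;\dim_KT(I)_{\ge s}-\dim_KO(I)_{\ge2s}.\]
For the standard grading, the same lower bound holds for $\dim V(I)$.
\end{lemma}

\begin{proof}
The grading defines an action of $K^*$ on the Hilbert scheme which fixes $I$. Choose a monomial basis of $P/I$. The locus where it remains a basis is an invariant affine open set $\Spec C$. We grade $C$ by means of the action, with the sign chosen so that the cotangent vectors dual to $T(I)_j$ have degree $j$. Let $\mm_I\subset C$ be the maximal ideal of the point $I$, and let $u_1,\ldots,u_\tau\in\mm_I$ be homogeneous elements giving a basis of $\mm_I/\mm_I^2$. The completed local ring at $I$ is
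\[Q/\fa,\qquad Q=K[[u_1,\ldots,u_\tau]],\qquad \fa\subset\nn^2,\]
where $\nn$ is the maximal ideal of $Q$. The maps $Q/\nn^k\to C/\mm_I^k$ are graded, so $\fa$ contains the homogeneous components of its elements.

By the Artin--Rees lemma we can choose $k\ge2$ with $\fa\cap\nn^k\subset\nn\fa$. We get a graded extension
\[0\longrightarrow\fa/\nn\fa\longrightarrow Q/(\nn\fa+\nn^k)\longrightarrow Q/(\fa+\nn^k)\longrightarrow0.\]
The obstruction to lifting the universal family along it is a linear map
\[\omega:(\fa/\nn\fa)^*\longrightarrow O(I).\]
The family is equivariant and the obstruction is canonical. So $\omega$ is equivariant, that is, it sends the dual of $(\fa/\nn\fa)_j$ to $O(I)_j$.

We recall why $\omega$ is injective. Suppose $\omega(\ell)=0$, and let $Q'$ be the quotient of the middle ring by $\ker\ell$. The family lifts to $Q'$, which gives a map $Q/\fa\to Q'$ over $Q/(\fa+\nn^k)$. The composite $Q\to Q/\fa\to Q'$ and the natural projection $Q\to Q'$ agree modulo an ideal killed by $\nn$. Hence they agree on $\nn^2$. It follows that $\fa$ maps to zero under the projection, so $\ell=0$.

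Consequently $\fa$ has a system of homogeneous generators with at most $\dim_KO(I)_j$ elements in each degree $j$. Now set to zero the $u_i$ of degree less than $s$. A product of two or more of the remaining variables has degree at least $2s$. As $\fa\subset\nn^2$, the generators of degree less than $2s$ become zero. By Krull's theorem, the ring
\[Q/\bigl(\fa+(u_i:\deg u_i<s)\bigr)\]
has dimension at least $\dim_KT(I)_{\ge s}-\dim_KO(I)_{\ge2s}$.

This ring is the completed local ring at $I$ of the subscheme $Y\subset\Spec C$ cut out by the homogeneous elements of $\mm_I$ of degree less than $s$. The coordinate ring of $Y$ is positively graded, so the action contracts $Y$ to $I$. The contraction is in the direction which shrinks the tangent vectors of positive degree. For the standard grading this is the substitution $x_i\mapsto\lambda x_i$ with $\lambda\to0$, so $Y\subset V(I)$.
\end{proof}

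Now let $J\subset S$ be a homogeneous ideal of colength $e$, and let $h_i=\dim_K(S/J)_i$ for $i\in\mathbb{Z}$. We put $\Delta h_i=h_i-h_{i-1}$ and
\begin{equation}\label{cv}
c_j=\sum_i\Delta h_i\,\Delta h_{i+j},\qquad v_k=h_k-h_{-3-k}+c_{k+1}-c_{k+2}.
\end{equation}
Since $c_{-j}=c_j$, we have $v_{-3-k}=-v_k$. Let $J^{(d)}$ denote the extension of $J$ under the substitution $(x,y,z)\mapsto(x^d,y^d,z^d)$. This substitution makes $S$ a free module over itself, with basis the monomials whose exponents are all less than $d$. So $J^{(d)}$ has colength $ed^3$, and it has the same total Betti numbers as $J$. Let $\nu_d(j)$ be the number of monomials of this basis which have degree at least $j$.

\begin{lemma}\label{count}
For all $d,s\ge1$ we have
\[\dim V(J^{(d)})\;\ge\;\sum_{v_k>0}v_k\,\nu_d(s-kd)+\sum_{v_k<0}v_k\,\nu_d(2s-kd).\]
\end{lemma}

\begin{proof}
Let $B=S/J$ and $H(q)=\sum h_iq^i$. Put $\tau_k=\dim_KT(J)_k$ and $\eta_k=\dim_K\Ext^1_S(J,B)_k$. We first show that $\tau_k-\eta_k=v_k$; this is the computation of the virtual tangent character in \cite{MNOP}. A graded free resolution of $B$ shows that the alternating sum of the Hilbert series of the modules $\Ext^i_S(B,B)$ is
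\[(1-q^{-1})^3H(q^{-1})H(q)=-(q^{-1}-q^{-2})\sum_jc_jq^j.\]
For $i=0,1,2,3$ these modules are $B$, $T(J)$, $\Ext^1_S(J,B)$ and $\Hom_K(B,K)(3)$. The last one has Hilbert series $q^{-3}H(q^{-1})$. Comparing coefficients gives $\tau_k-\eta_k=v_k$.

By flat base change, and because $O(J)\subset\Ext^1_S(J,B)$, we have
\[\dim_KT(J^{(d)})_{\ge s}=\sum_k\tau_k\,\nu_d(s-kd),\qquad\dim_KO(J^{(d)})_{\ge2s}\le\sum_k\eta_k\,\nu_d(2s-kd).\]
Since $\nu_d(s-kd)\ge\nu_d(2s-kd)$, the difference of the two sums does not increase when we subtract $\min(\tau_k,\eta_k)$ from both $\tau_k$ and $\eta_k$. Lemma \ref{trunc} finishes the proof.
\end{proof}

We apply this to the ideals
\begin{align*}
J_1&=(x,y,z)^2,\\
J_2&=(x^3-y^3,\;y^3-z^3,\;x^2y,\;y^2z,\;z^2x),\\
J_3&=J_2+(xy^2,\;yz^2,\;zx^2).
\end{align*}
The ideal $J_2$ is invariant under cyclic permutations of the variables. It contains $x^3y$, $x^2y^2$ and $x^2yz$, and also $x^4\equiv xz^3$ and $x^3z\equiv y^3z$. Hence it contains $\mm^4$. In both $S/J_2$ and $S/J_3$ the monomials $x^3$ and $xyz$ are part of a monomial basis of the component of degree $3$. If a quadric is killed by $x$, its coefficients of $x^2$ and $yz$ must therefore vanish. By symmetry the socle contains no quadric, so in both rings it is the component of degree $3$. We obtain the following table, in which $v_k=0$ for all $k\ge1$.
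\[
\begin{array}{c|c|l|c|l|c|c}
 &(r,t)&\quad h&e&\quad c_0,c_1,\ldots&v_0&v_{-1}\\ \hline
J_1&(6,3)&1,3&4&14,-4,-3&0&18\\
J_2&(5,5)&1,3,6,5&15&40,10,-14,-11,-5&25&30\\
J_3&(8,2)&1,3,6,2&12&34,4,-11,-8,-2&16&30
\end{array}
\]
In each row $v_0+\frac23v_{-1}=3e$. We take $s=1$ and $d\ge2$. Then
\[\nu_d(1)=d^3-1,\quad\nu_d(d+1)=d^3-\binom{d+3}3+3,\quad\nu_d(2d+2)=\binom{d-2}3,\quad\nu_d(3d+2)=0.\]
For the third equality, replace each exponent $a$ by $d-1-a$. With $n=ed^3$, Lemma \ref{count} gives
\begin{equation}\label{explicit}
\begin{aligned}
\dim V(J_i^{(d)})&\ge v_0(d^3-1)+v_{-1}\left(d^3-\binom{d+3}3+3-\binom{d-2}3\right)\\
&=3n+\frac{v_{-1}}6\,(3d^2-37d+36)-v_0 .
\end{aligned}
\end{equation}
For $d\ge12$ we have $3d^2-37d+36\ge24$. So the dimension is at least $3n+4v_{-1}-v_0>3n$. \qed

\subsection{Proof of 3}
Let $(r,t)$ be a minimal pair. By 2, the corresponding set $V(J_i^{(12)})\subset\BB^n(r,t)$ contains a nonsmoothable ideal, which is $\mm$-primary. By 1, neither its number of generators nor its type can be smaller than the bound. So the minimal pairs are attained.

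Now let $I$ be a nonsmoothable $\mm$-primary ideal with $r\ge5$ generators and type $t\ge2$, and let $k\in\{2,3\}$. Take a basis of $I/\mm I$ as in Theorem \ref{akm}. Since $\mm I$ is $\mm$-primary, prime avoidance gives a regular sequence $f_1,f_2,f_3$ in $I_\mm$ with any prescribed classes in $I/\mm I$. We prescribe $e_3,e_4,e_5$ if $k=3$, and $e_3,e_4,0$ if $k=2$. Let $I'$ be the ideal linked to $I$ by this sequence. It is nonsmoothable by Lemma \ref{link}.

Let $F_\bullet$ be the minimal free resolution of $S/I$ over $S_\mm$, let $E_\bullet$ be the Koszul complex of the $f_i$, and let $\alpha:E_\bullet\to F_\bullet$ be a comparison map. The dual mapping cone gives a free resolution of $S/I'$ of the form
\[0\longrightarrow F_1^*\longrightarrow F_2^*\oplus E_1^*\longrightarrow F_3^*\oplus E_2^*\longrightarrow S_\mm,\]
see \cite{PS}. Modulo $\mm$, the only components of its differentials which can be nonzero are the duals of the maps $\alpha_i\otimes K$. These maps are given by multiplying the classes of the $f_j$ in $\Tor^S(S/I,K)$. So $\alpha_1\otimes K$ has rank $k$, while $\alpha_2\otimes K$ and $\alpha_3\otimes K$ vanish. Hence $I'$ has $t+3$ generators and type $r-k$.

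Since $t+3\ge5$ and $r-k\ge2$, we can repeat the construction with some $k'\in\{2,3\}$. This gives a nonsmoothable ideal for the pair
\[(r+3-k,\;t+3-k').\]
In particular $(r+1,t)$ and $(r,t+1)$ are attained. Every pair for which (a) fails is reached from a minimal one by such steps. \qed

\section{Dimension}

The identity $v_0+\frac23v_{-1}=3e$, which held for the three ideals above, is the boundary case of a general criterion.

\begin{proposition}\label{criterion}
Let $J\subset S$ be a homogeneous $\mm$-primary ideal of colength $e$, whose Hilbert function satisfies
\begin{equation}\label{ineq}
2\sum_i(\Delta h_i)^2+\sum_i\Delta h_i\,\Delta h_{i+1}\;\ge\;6\sum_ih_i .
\end{equation}
Then there is an $\varepsilon>0$ such that $\dim V(J^{(d)})\ge(3+\varepsilon)ed^3$ for all large $d$.
\end{proposition}

\begin{proof}
Let $G(u)$ be the volume of the part of the cube $[0,1]^3$ where the sum of the coordinates is at least $u$. This function is continuously differentiable. It equals $1$ for $u\le0$ and $0$ for $u\ge3$, and
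\[G(1)=\tfrac56,\qquad G(2)=\tfrac16,\qquad G'(1)=G'(2)=-\tfrac12.\]
Fix $\theta>0$ and take $s=\lceil\theta d\rceil$ in Lemma \ref{count}. We get
\begin{equation}\label{limit}
\liminf_{d\to\infty}\frac{\dim V(J^{(d)})}{d^3}\;\ge\;D(\theta):=\sum_{v_k>0}v_kG(\theta-k)+\sum_{v_k<0}v_kG(2\theta-k).
\end{equation}
By \eqref{cv} we have $\sum_{k\ge0}v_k=e+c_1$ and
\[v_{-1}=-v_{-2}=c_0-c_1=\tfrac12\sum_i(\Delta h_{i+1}-\Delta h_i)^2>0.\]
Therefore
\[D(0)=e+c_1+\tfrac23(c_0-c_1)=e+\tfrac13(2c_0+c_1)\ge3e .\]
Only $k=-1$ and $k=-2$ contribute to the derivative of $D$ at $0$, and
\[D'(0)=-\tfrac12v_{-1}-v_{-2}=\tfrac12v_{-1}>0.\]
So $D(\theta)>3e$ for small $\theta>0$.
\end{proof}

This also gives an obstruction to being licci which depends only on the Hilbert function.

\begin{corollary}
If a homogeneous $\mm$-primary ideal $J\subset S$ is licci, then its Hilbert function does not satisfy \eqref{ineq}.
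\end{corollary}

\begin{proof}
Links are preserved by finite flat extensions, so every $J^{(d)}$ is licci. By Lemma \ref{link} its excess is zero.
\end{proof}

\section{Examples}

\subsection{Example 1}
Let $I=(x^d,y^d,z^d)^2$, which has colength $n=4d^3$. Like every monomial ideal, it is smoothable. If we count tangent vectors and obstructions in all nonnegative degrees, we find
\[18\bigl(\nu_d(d)-\nu_d(2d)\bigr)=12d^3-12d,\]
which is less than $3n$. Passing to $s=1$ discards one degree of tangent vectors and two degrees of obstructions. For $d=12$ we have $n=6912$ and
\[\dim V(I)\ge18\cdot1276-18\cdot120=20808=3n+72.\]
So some ideal with tangent cone $(x^{12},y^{12},z^{12})^2$ is not smoothable, and its Betti numbers are $(1,6,8,3)$.

For large $d$ it is better to discard more. For $0\le\theta\le\frac12$ the function in \eqref{limit} is
\[D(\theta)=12+9\theta-45\theta^2+30\theta^3 .\]
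Since $D(1/10)=12.48$, the cell $V(I)$ has dimension at least $(3.12-o(1))\,n$.

\subsection{Example 2}
The ideal
\[J_2^{(12)}=(x^{36}-y^{36},\;y^{36}-z^{36},\;x^{24}y^{12},\;y^{24}z^{12},\;z^{24}x^{12})\]
has five generators and colength $25920$. By \eqref{explicit} its excess is at least $95$. The ideal $J_3^{(12)}$ has type two, colength $20736$ and excess at least $104$.

These two ideals are linked. Indeed, let $\fc=(x^3-y^3,y^3-z^3,x^2y)$, and let $w$ be the class of $x^3$ modulo $\fc$. The relations $wy=wx^2=w^2=0$ give $J_2J_3\subset\fc$. The colengths of $J_2$ and $J_3$ add up to $27$, which is the colength of $\fc$, so $J_2=\fc:J_3$. By Lemma \ref{link}, the excess of $J_2^{(12)}$ is also at least $104$.

\section{Ideals in more variables}

\subsection{Gorenstein ideals in four variables}
Nonsmoothable Gorenstein ideals in four variables occur among the compressed algebras of \cite{Ia84}, where they have many generators. Structure theorems of Dynkin type for Gorenstein ideals of height four are proved for six generators, and conjectured for seven and eight, in \cite{CGNW}. We show that smoothability fails for nine. We do not prove here that nine is the least possible number.

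\begin{theorem}\label{gor}
There is a nonsmoothable Gorenstein $\mm$-primary ideal of $K[x_1,\ldots,x_4]$ with Betti numbers $(1,9,16,9,1)$.
\end{theorem}

\begin{proof}
Let $J\subset P=K[x_1,\ldots,x_4]$ be generated by the nine quadrics $x_ix_j$ with $i<j$ and $x_1^2-x_j^2$ with $j>1$. The ring $B=P/J$ is Gorenstein, with Hilbert function $(1,4,1)$. So for every finite graded $B$-module $L$, the space $\Hom_B(L,B)_k$ is naturally dual to $L_{2-k}$. Taking $L=J/J^2$ we find
\[\dim_KT(J)_0=9,\qquad\dim_KT(J)_{-1}=20.\]
Let $F=P(-2)^9$. By the same duality, $O(J)_k$ is dual to the component of degree $2-k$ of the kernel of $\Syz/\Kos\to F/JF$. This kernel vanishes in degrees at most $3$, since $JF$ does. In degree $4$, the module $\Syz$ has dimension $9\cdot10-35=55$, and the $36$ Koszul relations are linearly independent. Hence
\[O(J)_k=0\ \text{ for }k\ge-1,\qquad\dim_KO(J)_{-2}\le19.\]

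Let $I$ be the extension of $J$ under $x_i\mapsto x_i^d$, with $d$ even. It has colength $n=6d^4$. We apply Lemma \ref{trunc} with $s=d/2$. The components $O(J)_k$ with $k\le-3$ contribute to $O(I)$ only in degrees at most $-3d+4(d-1)<2s$. Let $G_4(u)$ be the volume of the part of $[0,1]^4$ where the sum of the coordinates is at least $u$. As in Section 4,
\[\liminf_{d\to\infty}\frac{\dim V(I)}{d^4}\ge9\,G_4(\tfrac12)+20\,G_4(\tfrac32)-19\,G_4(3)=\frac{9\cdot383+20\cdot307-19\cdot16}{384}=\frac{9283}{384}>24.\]
So $\dim V(I)>4n$ for large even $d$, and $V(I)$ contains a nonsmoothable ideal $I'$.

By semicontinuity, $I'$ is Gorenstein and has at most nine generators. It is contained in $\mm^{2d}$ and its image in $\mm^{2d}/\mm^{2d+1}$ has dimension nine, so it has exactly nine. The other Betti numbers follow from the self-duality of the resolution.
\end{proof}

\subsection{Adding squares of new variables}
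When the number of variables grows, Lemma \ref{trunc} captures almost the whole tangent space. The next result is in the spirit of M.~Musta\c{t}\u{a}'s use of large components of jet schemes to detect singularities \cite{Mu}.

\begin{theorem}\label{squares}
Let $J\subset K[x_1,\ldots,x_N]$ be any ideal of colength $e$, and let
\[J_{[M]}=(J,z_1^2,\ldots,z_M^2)\subset K[x_1,\ldots,x_N,z_1,\ldots,z_M].\]
The excess of $J_{[M]}$, divided by $2^M$, tends to $\dim_KT(J)-Ne$ as $M\to\infty$.
\end{theorem}

\begin{proof}
Give degree $0$ to the $x_i$ and degree $1$ to the $z_j$. Let $B$ be the quotient by $J$, let $C=K[z_1,\ldots,z_M]/(z_1^2,\ldots,z_M^2)$ and let $\tau=\dim_KT(J)$. The quotient by $J_{[M]}$ is $B\otimes_KC$. As $C$ is a complete intersection, the K\"unneth formula for cotangent cohomology gives
\[T(J_{[M]})=\bigl(T(J)\otimes_KC\bigr)\oplus(B\otimes_KC)(2)^M,\qquad O(J_{[M]})=O(J)\otimes_KC .\]
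The tangent space has dimension $(\tau+Me)2^M$, so the excess is at most $(\tau-Ne)2^M$. On the other hand, Lemma \ref{trunc} with $s=\lceil M/3\rceil$ gives
\[\dim_{J_{[M]}}\Hilb\;\ge\;(\tau+Me)\sum_{j\ge s+2}\binom Mj-\dim_KO(J)\sum_{j\ge2s}\binom Mj .\]
The proportion of subsets of $\{1,\ldots,M\}$ which have fewer than $s+2$ or at least $2s$ elements decays exponentially with $M$. So the right hand side is $(\tau+Me-o(1))2^M$.
\end{proof}

\begin{corollary}
An ideal $J$ of finite colength is a smoothable smooth point of the Hilbert scheme if and only if, for every $M\ge0$, all the ideals in a neighborhood of $J_{[M]}$ are smoothable.
\end{corollary}

\begin{proof}
A smoothable ideal $J$ is a smooth point if and only if $\dim_KT(J)\le Ne$. If $J$ is smoothable and smooth, then $J_{[M]}$ is smoothable, and it is a smooth point by the computation of its tangent space. So it lies on no other component. Conversely, the case $M=0$ shows that $J$ is smoothable. All the $J_{[M]}$ have excess zero, so $\dim_KT(J)=Ne$ by Theorem \ref{squares}.
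\end{proof}

\section{Betti strata}

We return to three variables. The set $\BB^n(r,t)$ is the union of the Betti strata on which the local Betti numbers do not exceed $(1,r,r+t-1,t)$. Its tangent spaces have dimension at most $rn$, so its dimension grows linearly with $n$. The rate of growth detects the Dynkin condition.

\begin{corollary}
Assume that $(r-4)(t-1)\ge4$. Then $\BB^n(r,t)$ has more than $n/25920$ irreducible components, and
\[\liminf_{n\to\infty}\frac{\dim\BB^n(r,t)}n>3.\]
If $r\ge6$ and $t\ge3$, this lower limit is at least $3.12$.
\end{corollary}

\begin{proof}
By \eqref{explicit} there is an $n_0\le25920$ such that $\BB^{n_0}(r,t)$ has a component of dimension $3n_0+c$, with $c>0$. For $0\le j\le n/n_0$, take the disjoint union of $j$ translates of a general member of this component and of $n-jn_0$ reduced points. By the product decomposition of Section 2, it lies on a component of $\BB^n(r,t)$ of dimension $3n+jc$. This proves the first two claims. For the last one, use the ideals of Example 1 with $d$ large.
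\end{proof}

A component of the Hilbert scheme is \emph{elementary} if all its members are supported at a single point.

\begin{corollary}
Each of the sequences $(1,6,8,3)$, $(1,5,9,5)$ and $(1,8,9,2)$ is the sequence of Betti numbers of the general member of an elementary component of some $\Hilb^n(\AF^3)$. They are precisely the minimal such sequences among the elementary components with $n>1$.
\end{corollary}

\begin{proof}
Let $(r,t)$ be one of the three minimal pairs, and let $n$ be the least integer such that $\BB^n(r,t)$ contains a nonsmoothable ideal. These ideals form an open subset of $\Hilb^n(\AF^3)$. Each of them is supported at one point, by the minimality of $n$, and has the stated Betti numbers, by Theorem \ref{main}. Conversely, the general member of an elementary component with $n>1$ is not smoothable. So its Betti numbers are at least one of the three sequences.
\end{proof}

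Finally, we explain what this means for structure theorems. The theorems of Hilbert--Burch, Buchsbaum--Eisenbud and Guerrieri--Ni--Weyman present every ideal with given Betti numbers as a specialization of the ideal of a Cohen--Macaulay variety. Outside the Dynkin range this is impossible, even with infinitely many varieties.

\begin{corollary}
Assume that $(r-4)(t-1)\ge4$. There is an $\mm$-primary ideal with Betti numbers $(1,r,r+t-1,t)$ which is not the ideal of $\varphi^{-1}(X)$ at the origin, for any holomorphic map germ $\varphi:(\AF^3,0)\to\AF^M$ and any generically reduced Cohen--Macaulay subscheme $X\subset\AF^M$ of pure codimension three.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it is enough to show that $\varphi^{-1}(X)$ is smoothable when it is finite. The germ $\{(p,c):\varphi(p)+c\in X\}\subset\AF^3\times\AF^M$ is isomorphic to a germ of $\AF^3\times X$. So it is reduced and Cohen--Macaulay of dimension $M$. Its projection to $\AF^M$ has the finite fiber $\varphi^{-1}(X)$ over $0$, hence it is finite and flat. By generic smoothness its general fiber is reduced.
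\end{proof}

\end{document}
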